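\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb{R}}

\title[A Brooks Theorem for Edge Weightings]
{A Brooks Theorem for Edge Weightings of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An edge weighting of a hypergraph is vertex-coloring if no edge has the same weighted degree at all of its vertices. For edges of size at most $r$, the weights $1,\ldots,r+1$ suffice whenever any weights do. Kalkowski, Karo\'nski and Pfender found a hypergraph that needs all of them and suggested that it might be the only one. We show that it is not, and we determine all such hypergraphs for every $r\ge3$. The obstructions are trees assembled from two kinds of cliques, and they are the same for every set of $r$ positive weights. In particular, we characterize the hypergraphs with edges of size at most $3$ for which the statement of the 1-2-3 Conjecture holds. The proof extends the degree-choosability theorem from graphs to systems of real linear inequations.
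\end{abstract}

\maketitle

\section{Introduction and Notation}

Weights on the edges of a graph give every vertex a weighted degree, and one may try to choose the weights so that adjacent vertices can be told apart. The 1-2-3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT} predicted that three weights are enough. It was proved by Keusch~\cite{Keu}.

\begin{theorem}\label{123}
The edges of a graph without isolated edges can be weighted from $\{1,2,3\}$ so that adjacent vertices have different weighted degrees.
\end{theorem}

Kalkowski, Karo\'nski and Pfender~\cite{KKP} carried the problem over to hypergraphs. Our hypergraphs are finite, have no empty edges, and may have multiple edges. The \emph{rank} is the largest size of an edge. Given a weighting $\rho:E(H)\to\R$, put $\rho(v)=\sum_{f\ni v}\rho(f)$. An edge $e$ is \emph{monochromatic} if $\rho(v)$ is the same for all $v\in e$, and $\rho$ is \emph{vertex-coloring} if no edge is monochromatic. An edge $f$ \emph{splits} $e$ if it contains some but not all vertices of $e$. An edge that is not split by any edge is always monochromatic, and $H$ is \emph{nice} if it has no such edge. A \emph{matching} is a set of pairwise disjoint edges.

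\begin{theorem}\label{greedybound}
A nice hypergraph of rank at most $r$, where $r\ge2$, has a vertex-coloring weighting from $\{1,\ldots,r+1\}$.
\end{theorem}

This is the main result of~\cite{KKP} for $r\ge4$. Koutsoutis and Koutsoutis~\cite{KK} recently proved it for all $r$, even from lists. They also proved that three weights suffice for nice uniform hypergraphs, as conjectured in~\cite{KKP} and~\cite{BDFH}. Their tool is Saxton's permanent conjecture~\cite{Sax}, now a theorem of Wu and Yang~\cite[Theorem~5.2]{WY}.

To state the form we need, let a \emph{system} consist of finitely many variables $x_f$, each with a finite nonempty list $L(f)\subset\R$, and finitely many \emph{constraints} $e$ of the form
\[
\sum_{f\in N(e)}a_{ef}x_f\ne b_e ,
\]
where $N(e)\neq\emptyset$, all numbers are real, and $a_{ef}\ne0$. We often identify a variable with its index. An \emph{assignment} takes each $x_f$ from $L(f)$, and a \emph{solution} is an assignment satisfying all constraints. Write $N(J)=\bigcup_{e\in J}N(e)$. Combined with the Combinatorial Nullstellensatz~\cite{A}, the theorem of Wu and Yang gives the following; see~\cite[Lemma~2.1]{KK}.

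\begin{theorem}\label{hall}
A system has a solution if $\sum_{f\in N(J)}(|L(f)|-1)\ge2|J|-1$ for every nonempty set $J$ of constraints.
\end{theorem}

Theorem~\ref{greedybound} is a relative of the bound $\chi\le\Delta+1$. A construction in~\cite{KKP} turns a graph $F$ with degrees between $2$ and $r$ into a hypergraph of rank at most $r$ that needs at least $\chi(F)$ weights, and $F=K_{r+1}$ shows that the theorem is sharp. The first open problem of~\cite{KKP} asks for the counterpart of Brooks' theorem~\cite{Br}.

\begin{question}\label{unique}
Let $r\ge3$. Is the hypergraph obtained from $K_{r+1}$ the only reason why a nice hypergraph of rank $r$ can fail to have a vertex-coloring weighting from $\{1,\ldots,r\}$?
\end{question}

In the next section we show that the answer is no, by constructing an infinite family of obstructions which we call clique trees. Our main result, Theorem~\ref{main} in Section~\ref{upper}, says that there are no others. With $r=3$ it settles exactly how far Theorem~\ref{123} extends to hypergraphs of rank $3$.

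The proof starts from a reduction to matchings found in~\cite{KK}. What remains is a system in which every list is as long as the number of constraints on its variable. For graph coloring, the unsolvable instances of this kind were described by Borodin~\cite{Bo} and by Erd\H{o}s, Rubin and Taylor~\cite{ERT}. Bernshteyn, Kostochka and Pron~\cite{BKP} extended the description to DP-coloring of multigraphs, which covers constraints on two variables. Schweser~\cite{Sch} treated DP-coloring of hypergraphs, but there an edge forbids only a matching of tuples, while a linear inequation forbids a whole hyperplane. In Section~\ref{systems} we prove the corresponding theorem for arbitrary systems. Exactly one new type of block appears.

\section{Lower Bounds}\label{lower}

Fix $r\ge3$ and a set $A$ of $r$ positive real numbers, and let $T$ be the sum of the elements of $A$. Let $M$ be a matching in a hypergraph $H$. An edge $\{u,v\}\in M$ of size $2$ \emph{joins} two edges $f$ and $g$ if $u\in f\setminus g$ and $v\in g\setminus f$. We use two kinds of \emph{cliques}.

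\begin{itemize}
\item A \emph{plain clique} is a set of $r+1$ pairwise disjoint edges of size $r$, every two of which are joined by an edge of $M$.
\item A \emph{pointed clique} is a set of $r$ edges of size $r$ which share one vertex, the \emph{apex}, and are otherwise pairwise disjoint. Every two of them are joined by an edge of $M$, and the apex lies in an edge of $M$.
\end{itemize}

In both cases the joining edges cover all vertices of the clique other than the apex. So an edge of $M$ that meets a clique either joins two of its edges or meets it only in the apex.

A \emph{clique tree} in $H$ is a nonempty matching $M$ together with a partition into cliques of the set of \emph{all} edges of $H$ that split a member of $M$, such that
\begin{enumerate}
\item[(T1)] the bipartite graph in which each clique is adjacent to the edges of $M$ that it meets is a tree, and
\item[(T2)] for each $e\in M$, all vertices of $e$ are the apex of the same number of cliques.
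\end{enumerate}
Different cliques may share vertices. A single edge that is not split is a clique tree without cliques.

One plain clique with its joining edges is the example from~\cite{KKP}. For a different example, take two disjoint pointed cliques with their joining edges, and add the edge formed by the two apexes. The joining edges force each clique to use every weight of $A$ once. Both apexes then receive $T$ from their cliques, and the added edge is monochromatic. This hypergraph is nice and contains no plain clique, so it answers Question~\ref{unique}. For $r=3$ it has $14$ vertices and $13$ edges.

Identifying an edge of size $2$ in the matching of one clique tree with such an edge of another gives a clique tree again. Hence there are infinitely many clique trees, even without plain cliques.

\begin{proposition}\label{obstruction}
A hypergraph containing a clique tree has no vertex-coloring weighting from $A$.
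\end{proposition}

\begin{proof}
Consider a weighting from $A$. Call a clique \emph{neutral at} $e\in M$ if $e$ joins two of its edges of equal weight, or if $e$ contains its apex and its $r$ weights are distinct. In the first case the clique adds the same amount to both vertices of $e$. In the second it adds $T$ to its apex. Edges that do not split $e$ contribute equally to all vertices of $e$. So by (T2), $e$ is monochromatic if all cliques meeting it are neutral at it.

Suppose that no edge of $M$ is monochromatic. Then in the tree of (T1), each $e\in M$ can select a tree edge to a clique that is not neutral at $e$. By the pigeonhole principle, each clique can select a tree edge to a member of $M$ at which it is neutral. The selected edges are all different, so the tree has at least as many edges as vertices, a contradiction.
\end{proof}

\section{Systems of Inequations}\label{systems}

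The \emph{incidence graph} $G$ of a system is the bipartite graph in which each constraint $e$ is adjacent to the variables in $N(e)$. Let $d(f)$ be the degree of the variable $f$. A system is \emph{tight} if $G$ is connected, $|L(f)|\ge d(f)$ for all $f$, and there is no solution. We call a system $2$-connected if $G$ is.

\begin{theorem}\label{blocks}
Let $B$ be a $2$-connected block of the incidence graph of a tight system. Then one of the following holds.
\begin{enumerate}
\item[(a)] Every constraint of $B$ has two neighbors in $B$. Viewed as edges between variables, these constraints form a complete graph or a cycle, with all edges single or all edges doubled.
\item[(b)] $B$ consists of $t\ge3$ variables, one constraint adjacent to all of them, and for each pair of them one constraint whose neighbors in $B$ are this pair.
\end{enumerate}
In particular, all variables of $B$ have the same degree in $B$.
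\end{theorem}

Type (b) occurs for every $t\ge 3$: give $t$ variables the same list of size $t$, require them to be distinct, and forbid their sum to be the sum of the list.

We prepare the proof with four lemmas. The first is the usual greedy argument behind Brooks' theorem. An \emph{$e$-solution} is an assignment that violates $e$ and no other constraint.

\begin{lemma}\label{shift}
In a tight system, every constraint $e$ has an $e$-solution. If $x$ is an $e$-solution and $f\in N(e)$, then there is a bijection $e'\mapsto c(e')$ from the constraints at $f$ to $L(f)$ such that resetting $x_f$ to $c(e')$ gives an $e'$-solution. In particular, $|L(f)|=d(f)$ for all $f$.
\end{lemma}

\begin{proof}
Ignore $e$, and assign the variables in order of nonincreasing distance from $e$. When we reach $f$, the first constraint on a shortest path from $f$ to $e$ is either $e$ or has another unassigned variable. So at most $d(f)-1$ values are excluded, and we can continue. The final assignment is not a solution, so it is an $e$-solution.

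Now vary $x_f$ in an $e$-solution, where $f\in N(e)$. Only constraints at $f$ can be violated. Every value violates at least one of them, and each of them is violated by at most one value. As $|L(f)|\ge d(f)$, this is a bijection.
\end{proof}

For a set $W$ of at least two variables, let $G_W$ be the subgraph of $G$ induced by $W$ and the constraints with at least two variables in $W$. Suppose that the system is tight and $G_W$ is connected. Assign the variables outside $W$ so that all constraints disjoint from $W$ hold; this is possible by Lemma~\ref{shift}. Substitute these values, and delete from the lists all values excluded by constraints with exactly one variable in $W$. We obtain a system with incidence graph $G_W$, which we call a \emph{restriction} to $W$. It has no solution, and each variable has lost at most as many values as constraints. Hence it is tight. By Lemma~\ref{shift}, each variable has lost exactly one value for each lost constraint.

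The \emph{pieces} at a constraint $e$ are the components of $G-e-N(e)$. All neighbors of a piece lie in $N(e)$, and if $G$ is $2$-connected there are at least two of them.

\begin{lemma}\label{cycle}
Let $x$ be an $e$-solution of a $2$-connected tight system, let $f\in N(e)$, and let $c\in L(f)\setminus\{x_f\}$. Then some piece $D$ at $e$ is adjacent to $f$ and has the following property. For every neighbor $g\ne f$ of $D$, there is an $e$-solution which gives $f$ the value $c$ and agrees with $x$ on $N(e)\setminus\{f,g\}$.
\end{lemma}

\begin{proof}
Resetting $x_f$ to $c$ gives an $e_1$-solution for some constraint $e_1\ne e$ at $f$. Let $D$ be the piece containing $e_1$. Take a path $e_1,f_1,e_2,\ldots,e_p,f_p$ with $f_p=g$ and all other vertices in $D$, and put $e_{p+1}=e$. For $i=1,\ldots,p$, use Lemma~\ref{shift} to turn the current $e_i$-solution into an $e_{i+1}$-solution by resetting $x_{f_i}$.
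\end{proof}

\begin{lemma}\label{two}
\begin{enumerate}
\item[(i)] If $N(e)=\{f,g\}$ in a $2$-connected tight system, then the pairs of values violating $e$ form a bijection between $L(f)$ and $L(g)$.
\item[(ii)] In a tight system, two variables $f,g$ share at most two constraints. If they share two constraints $e$ and $e'$, then $a_{ef}/a_{eg}=-a_{e'f}/a_{e'g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{cycle}, every value of $f$ and every value of $g$ occurs in an $e$-solution. This gives (i).

For (ii), suppose that $f$ and $g$ share at least two constraints, and restrict to $\{f,g\}$. This system is $2$-connected, so each constraint defines an affine bijection between the two new lists. These bijections are different by Lemma~\ref{shift}. Between two finite sets of at least two reals there is at most one increasing and at most one decreasing affine bijection. The absolute value of the slope of either one is the ratio of the diameters of the sets.
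\end{proof}

\begin{lemma}\label{three}
If $N(e)=\{f,g,h\}$ in a $2$-connected tight system, then some piece at $e$ has neighborhood exactly $\{g,h\}$.
\end{lemma}

\begin{proof}
Rescale the variables so that $e$ reads $x_f+x_g+x_h\ne b$. Let $\delta_f,\delta_g,\delta_h$ be the diameters of the three lists. They are positive, since all degrees are at least $2$. By Lemma~\ref{cycle}, there is an $e$-solution with $x_f=\min L(f)$, and we can pass from it to one with $x_f=\max L(f)$ while changing only one of $x_g$ and $x_h$. Hence $\delta_f\le\max\{\delta_g,\delta_h\}$.

If the lemma fails, then every piece adjacent to $h$ is adjacent to $f$. By Lemma~\ref{cycle} we can first give $g$ any value, and then give $h$ any value without changing $x_g$. So every pair in $L(g)\times L(h)$ occurs in an $e$-solution. This gives $\delta_f\ge\delta_g+\delta_h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks}]
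A constraint with two variables in $B$ belongs to $B$. After restricting to the variables of $B$, we may therefore assume that $G=B$.

Suppose first that every constraint has two variables. Then the constraints form a multigraph without a cut vertex, in which each edge forbids a matching between the lists at its ends. The theorem of~\cite{BKP} says that such an instance, with lists at least as long as the degrees, has a solution unless the multigraph is a complete graph or a cycle with all edges of the same multiplicity. This multiplicity is at most $2$ by Lemma~\ref{two}(ii), and (a) holds.

From now on let $e$ be any constraint with at least three variables. We prove (b) in three steps.

\medskip
\emph{Step 1. Any two variables $f,g\in N(e)$ share exactly one constraint $e_{fg}\ne e$, and it contains no third variable of $e$.}

Call two variables of $e$ \emph{linked} if they have a common adjacent piece at $e$. Since $G-e$ is connected, the links form a connected graph on $N(e)$. Let $f,g,h\in N(e)$ be distinct, with $h$ linked to both $f$ and $g$. Choose an inclusion-minimal set $W$ of variables such that $W\cap N(e)=\{f,g,h\}$ and these three variables lie in one component of $G_W-e$.

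By minimality, $G_W-e$ is connected. Moreover, for each vertex $z\ne e$ of $G_W$, every component of $G_W-e-z$ contains one of $f,g,h$. Indeed, every component contains a variable, as the constraints of $G_W$ have degree at least $2$. A variable in a component without $f,g,h$ lies on no path between two of them in $G_W-e$, and could be deleted from $W$. Thus $G_W-z$ is connected through $e$, and $G_W$ is $2$-connected.

By Lemma~\ref{three}, a restriction to $W$ has pieces at $e$ with neighborhoods $\{f,g\}$, $\{f,h\}$ and $\{g,h\}$. Any two of them connect $f,g,h$, so by minimality none of them contains a variable. Each is therefore a single constraint. So any two of $f,g,h$ share a constraint that avoids the third.

In particular, $f$ and $g$ are linked. It follows that the graph of links is complete, and the conclusion just obtained holds for every triple in $N(e)$. Together with Lemma~\ref{two}(ii), this proves Step~1.

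\medskip
\emph{Step 2. If $G_W$ is $2$-connected and $W\cap N(e)=\{f,g\}$, then $f$ has degree $2$ in $G_W$.}

Rescale the variables so that all coefficients of $e$ are $1$, and pick $h\in N(e)\setminus\{f,g\}$. Restrict to $W\cup\{h\}$, and write $L$ for the lists of this restriction. Here $e$ reads $x_f+x_g+x_h\ne b$ for some $b$. We have $|L(h)|\ge3$, because $h$ lies in $e$, $e_{fh}$ and $e_{gh}$.

For each $s\in L(h)$, put $x_h=s$ and restrict further to $W$. Let $\mu_f(s)$ and $\mu_g(s)$ be the averages of the resulting lists of $f$ and $g$. By Lemma~\ref{two}(i), these lists have the same size $n$, which is the degree of $f$ in $G_W$, and
\begin{equation}\label{mean}
\mu_f(s)+\mu_g(s)=b-s .
\end{equation}
The only constraint that $f$ can lose in this second restriction is $e_{fh}$, and whether it does so is independent of $s$. If it does not, then $\mu_f$ is constant. If it does, then by Lemma~\ref{two}(ii) this constraint reads $x_f-x_h\ne b'$ for some $b'$. So exactly the value $s+b'$ is deleted from $L(f)$, and $\mu_f$ is an affine function of $s$ with slope $-1/n$. The same holds for $g$. Comparing slopes in~\eqref{mean} gives $2/n\ge1$, so $n=2$.

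\medskip
\emph{Step 3. There is nothing else in $G$.}

Suppose that some $f\in N(e)$ lies in a constraint $e'$ different from $e$ and from all $e_{fg}$. The piece containing $e'$ has another neighbor $g$, so there is a path $f,e',\ldots,g$ whose interior lies in this piece. Let $W$ be the set of variables on the path. Together with $e$, the path forms a cycle through all of $W$, so $G_W$ is $2$-connected. But $f$ is adjacent in $G_W$ to $e$, $e_{fg}$ and $e'$, contrary to Step~2.

Suppose next that some $e_{fg}$ has a third variable $w$. Then $w\notin N(e)$. By Step~1 applied to $e_{fg}$, the variables $f$ and $w$ share a constraint $e'$ that avoids $g$. The cycle $f,e',w,e_{fg},g,e$ shows that $W=\{f,g,w\}$ contradicts Step~2 in the same way.

Thus $e$, its variables and the constraints $e_{fg}$ form a component of $G$, and (b) holds.
\end{proof}

\section{Upper Bounds}\label{upper}

We now show that the construction of Section~\ref{lower} accounts for every failure.

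\begin{theorem}\label{main}
Let $r\ge3$, and let $A$ be a set of $r$ positive real numbers. A hypergraph of rank at most $r$ has a vertex-coloring weighting from $A$ if and only if it contains no clique tree.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{obstruction}. For the other, suppose that $H$ has no vertex-coloring weighting from $A$. We may assume that $H$ is nice, since an edge that is not split is a clique tree.

We first encode the problem as a system with variables $x_f=\rho(f)$ and all lists equal to $A$. For each edge $e$, choose reals $c_v=c_{e,v}$, $v\in e$, with sum zero such that
\begin{itemize}
\item the $c_v$ are distinct, and no nonempty proper subset of them has sum zero;
\item for weightings from $A$, we have $\sum_{v\in e}c_v\rho(v)=0$ only if $e$ is monochromatic.
\end{itemize}
This is possible, since the conditions exclude finitely many proper subspaces of the hyperplane $\sum c_v=0$. The constraint $\sum_{v\in e}c_v\rho(v)\ne0$, which we also call $e$, holds exactly when $e$ is not monochromatic. The coefficient of $x_f$ in it is $\sum_{v\in e\cap f}c_v$, so $N(e)$ is the set of edges splitting $e$. An edge in its role as a variable is distinct from the same edge in its role as a constraint.

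Next we pass to a matching. This is the argument of~\cite[Lemmas~3.1 and~3.2]{KK}, included for completeness. Let $K$ contain one copy of each inclusion-minimal edge of $H$. If the constraints in $K$ hold, then all constraints hold. Choose an inclusion-minimal $M_0\subseteq K$ among the sets maximizing
\[
\varphi(J)=2|J|-(r-1)|N(J)|,\qquad J\subseteq K .
\]
Let $S$ be the set of edges in $M_0$ that meet another edge of $M_0$. Each of them splits that other edge and splits no edge of $M_0\setminus S$. Hence $\varphi(M_0\setminus S)\ge\varphi(M_0)+(r-3)|S|$. So $S$ is empty, and $M_0$ is a matching.

For $J\subseteq K\setminus M_0$, the inequality $\varphi(M_0\cup J)\le\varphi(M_0)$ gives
\[
(r-1)|N(J)\setminus N(M_0)|\ge2|J| .
\]
By Theorem~\ref{hall}, every assignment of $N(M_0)$ extends to one satisfying $K\setminus M_0$. Therefore the system with constraints $M_0$ and variables $N(M_0)$ has no solution. Choose a component $G$ of its incidence graph that has no solution, and let $M$ be the set of constraints in $G$.

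An edge $f$ meets at most $|f|\le r$ members of $M$, so this component is tight. By Lemma~\ref{shift}, all its variables have degree $r$. Thus every $f\in N(M)$ has exactly $r$ vertices, lying in $r$ different edges of $M$, and $a_{ef}=c_v$ when $e\cap f=\{v\}$.

Root the block tree of $G$ at an arbitrary constraint $e_0\in M$. The \emph{top} of a block is its vertex closest to $e_0$. Its \emph{lower constraints} are the constraints, other than the top, that lie in the block or in one of its descendants. We prove the following for every block $B$, by induction from the leaves.

\medskip
{\em The top of $B$ is a constraint, no variable of $B$ is a cut vertex of $G$, and the variables of $B$ form a clique. This clique is neutral at the top under every assignment that satisfies the lower constraints of $B$.}
\medskip

Assume this for the children of $B$. They are all attached at constraints, so every variable of $B$ other than the top has degree $r$ in $B$. Let $e$ be a constraint of $B$ other than the top. For $v\in e$, let $m_v$ be the number of children at $e$ whose clique has apex $v$. Under any assignment satisfying the lower constraints of the children, we have
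\begin{equation}\label{offset}
\rho(v)=\kappa+m_vT+\sum_{f\in B,\ f\ni v}x_f\qquad(v\in e),
\end{equation}
where the sum is over variables of $B$, and $\kappa$ does not depend on $v$.

Suppose that $B$ is a bridge between a variable $f$ and a constraint $e$. As $f$ has degree $1$ in $B$, it is the top. In an $e$-solution, \eqref{offset} shows that $x_f$ is an integer multiple of $T$. This is impossible, since $0<x_f<T$.

So $B$ is $2$-connected. By Theorem~\ref{blocks}, its variables all have the same degree in $B$, and this degree must be $r$. Hence none of them is a cut vertex, and the top is a constraint $e_B$. Use an $e_B$-solution to restrict to the variables of $B$. The lists of this restriction are still $A$, and its constraints other than $e_B$ are described by~\eqref{offset}.

Let $e\ne e_B$ be a constraint with just two variables $f,g$ in $B$, meeting $e$ in $u$ and $v$ respectively. By Lemma~\ref{two}(i), $e$ is violated by a pair of values with $x_f=\min A$. Since $r\ge3$, the numbers $x_f$, $x_g$ and $x_f+x_g$ all lie strictly between $0$ and $T$. Reading~\eqref{offset} modulo $T$, we see that $e$ has no vertex outside $\{u,v\}$. So $u\ne v$ and $e=\{u,v\}$. It follows that $x_f=x_g$, and then that $m_u=m_v$. Thus $e$ joins $f$ and $g$, and whenever~\eqref{offset} applies it reads
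\begin{equation}\label{neq}
x_f\ne x_g .
\end{equation}
We now consider the two types of Theorem~\ref{blocks}.

\medskip
\emph{Type (a).} Since the degree is $r\ge3$, there are at least three variables. If the edges were doubled, two parallel constraints different from $e_B$ would both read~\eqref{neq}, contrary to Lemma~\ref{two}(ii). So the constraints form $K_{r+1}$. Let $f,g$ be the variables of $e_B$ in $B$, meeting $e_B$ in $u$ and $v$. The other constraints of $B$ ask for a proper $r$-coloring of $K_{r+1}$ minus the edge $fg$. They force $x_f=x_g$, and allow any common value in $A$.

All these colorings violate $e_B$ in the restriction, so $c_u+c_v=0$. By the choice of the coefficients, $u\ne v$ and $e_B=\{u,v\}$. Every vertex of the $r+1$ edges that are variables of $B$ now lies in a joining edge, and in only one of these $r+1$ edges. So they form a plain clique, and the lower constraints force it to be neutral at $e_B$.

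\medskip
\emph{Type (b).} There are $r$ variables. Let $e^*$ be the constraint adjacent to all of them. The pair constraints other than $e_B$ read~\eqref{neq}, and they form a connected graph on the variables because $r\ge3$. By Lemma~\ref{two}(ii), all $r$ variables have the same coefficient in $e^*$. As the $c_v$ are distinct, these edges all meet $e^*$ in the same vertex.

If $e_B=e^*$, we have a pointed clique. Its lower constraints force its weights to be distinct, so it is neutral at $e_B$.

Otherwise $e_B$ is the constraint of a pair $f,g$. By Lemma~\ref{two}(ii), $f$ and $g$ have opposite coefficients in $e_B$. As in type (a), this means that $e_B$ has size $2$ and joins them, so we again have a pointed clique. In the restriction, $e_B$ reads $x_f-x_g\ne b$, and $b=0$ by Lemma~\ref{two}(i). The restriction has no solution, so the assignments with $r$ distinct values violate $e^*$. By~\eqref{offset}, they violate $e^*$ whenever the lower constraints of the children hold. Hence the lower constraints of $B$ force two values to coincide, and these can only be $x_f$ and $x_g$. The clique is neutral at $e_B$, and the induction is complete.

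\medskip
The blocks of $G$ now partition $N(M)$ into cliques. All cut vertices are constraints, so (T1) holds. In an $e_0$-solution, every clique meeting $e_0$ is neutral at $e_0$, and $e_0$ is monochromatic. Hence (T2) holds at $e_0$. The root was arbitrary and the cliques do not depend on it, so we have found a clique tree.
\end{proof}

Clique trees do not depend on $A$. So if one set of $r$ positive weights works for a hypergraph of rank at most $r$, then every such set does. The proof also tells us where to look for an obstruction.

\begin{corollary}\label{algorithm}
Given $r\ge3$ and a hypergraph of rank at most $r$, one can decide in polynomial time whether it has a vertex-coloring weighting from $\{1,\ldots,r\}$.
\end{corollary}

\begin{proof}
First test whether the hypergraph is nice. If so, compute $M_0$. Maximizing $\varphi$ is a minimum cut problem: use arcs of capacity $2$ from a source to the constraints in $K$, arcs of infinite capacity from each constraint to its variables, and arcs of capacity $r-1$ from the variables to a sink. The minimum cut with the smallest source side gives $M_0$.

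By Proposition~\ref{obstruction} and the proof above, no weighting exists exactly when the blocks of some component of the incidence graph of $M_0$ are the cliques of a clique tree. This can be checked directly from the definition.
\end{proof}

\section{Conclusion and Open Questions}

Unless $\mathrm{P}=\mathrm{NP}$, Corollary~\ref{algorithm} fails in two neighboring cases. For $r=2$, it is NP-complete to decide whether the weights $1,2$ suffice~\cite{DW}. For rank $4$ and the weights $1,2,3$, consider the construction of~\cite{KKP} for a graph $F$ with degrees between $2$ and $4$. Its vertices are the incidences of $F$, and each vertex and each edge of $F$ gives the edge consisting of its incidences. The edges of the second kind are non-monochromatic exactly when the weights of the first kind properly color $F$. Given such a coloring, Theorem~\ref{hall} supplies the remaining weights, since any $j$ vertices of $F$ meet at least $j$ edges. So this case contains $3$-colorability for maximum degree $4$, which is NP-complete~\cite{GJS}.

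For large $r$, one may still hope for a structural explanation well below $r+1$, in the spirit of Reed's bound for the chromatic number~\cite{Reed}. Say that two edges $f,g$ are \emph{opposed} if some edge is split by $f$ and $g$ only, and each of its vertices lies in exactly one of them. Opposed edges need different weights.

\begin{question}
Is there an $\varepsilon>0$ such that, for large $r$, every nice hypergraph of rank at most $r$ that needs more than $(1-\varepsilon)r$ weights has at least $r/2$ pairwise opposed edges?
\end{question}

Theorem~\ref{blocks} holds for arbitrary lists, but the proof of Theorem~\ref{main} uses a common list to make all offsets multiples of $T$. With different lists, a pointed clique can produce other offsets, and we do not have an explicit description of the obstructions.

\begin{question}
Which hypergraphs of rank $r\ge3$ have a vertex-coloring weighting from every assignment of lists of $r$ positive reals to their edges?
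\end{question}

Finally, our method says nothing about edge lists of size two, since the reduction to matchings needs three weights. Deng and Qiu~\cite{DQ} proved the 1-2 Conjecture for total weightings of graphs. We are not able to prove its list version or its hypergraph version, both of which are discussed in~\cite{KKP}.

\end{document}
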